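# Landau's critical velocity is exact for small objects in a three-dimensional Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear effects usually push the critical velocity of a condensate below the speed of sound. We prove that in the three-dimensional Gross-Pitaevskii equation this reduction is absent for small objects. A repulsive object of any shape, with a scattering length of at most 0.003 healing lengths, supports drag-free steady flow up to and including the speed of sound. The subsonic flows are nonlinearly stable. For a spherical object at supersonic speed, the time-averaged energy of every regular solution grows at least as a power of time. The critical velocity of a small sphere therefore equals the speed of sound exactly.

## 1. Introduction

A dilute Bose-Einstein condensate is a superfluid in which the onset of drag can be calculated from a single wave equation. Landau's argument places this onset at the speed of sound, $c$, but large objects shed vortices at much lower speeds. Frisch *et al.* [1] traced the reduction to the flow becoming locally sonic. Winiecki *et al.* [2] identified the critical velocity $v_{\rm c}$ with the highest speed at which a stationary solution exists, and computed $v_{\rm c}\approx0.53c$ for a sphere of radius 50 healing lengths. Their simulations also showed that sound emission adds to the drag above $c$. Finite-size corrections have been studied by asymptotic and numerical methods [3, 4]. Lin and Wei [5] constructed vortex-free flows past large objects below the local sonic threshold.

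For a small object, perturbation theory gives no drag below $c$ in one, two or three dimensions [6]. This does not determine $v_{\rm c}$, because the expansion need not be uniform as $v\to c$. In one dimension it is not: every repulsive impurity, however weak, has a range of subsonic speeds with no steady flow [7, 8, 9]. Two-dimensional simulations find that $v_{\rm c}$ approaches $c$ as the potential is reduced to zero [10].

In this paper we show that in three dimensions $v_{\rm c}=c$ holds exactly over a finite range of object sizes, hard spheres included. To our knowledge, this is the first exact determination of the critical velocity of a finite object in the nonlinear three-dimensional problem. The central estimate extends to objects the method by which Béthuel, Gravejat and Saut [11] excluded solitary waves of small energy. Seeking the laminar flow as a local minimiser follows Mariş [8]; see also the survey [12]. The supersonic results build on Gravejat's use of the Mach cone [13].

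The fluid equations are set out in Sec. 2. In Sec. 3 we construct the steady flows and show where they end. In Sec. 4 we prove that supersonic motion of a spherical object transfers an unbounded amount of energy.

## 2. Fluid mechanics in the frame of the object

We measure density in units of its asymptotic value, velocity in units of $c$, and length in units of the healing length $\xi=\hbar/mc$. The object has two parts, at least one of which is present:

- a hard core $K$, the closure of a bounded smooth open set with connected exterior;
- a compactly supported $C^1$ potential $V\ge0$.

We call the case with neither part the *free fluid*. For motion at speed $v\geq0$ along $x$,
$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+iv\,\partial_x\psi+(V+\eta)\psi,\qquad \eta=|\psi|^2-1, \tag{1}
$$
outside $K$, and $\psi=0$ on $K$. We fix the phase at infinity and write $\psi=1+u=1+u_1+iu_2$.

The energy space $X$ consists of the fields that vanish on $K$ and have $u\in L^6$ and $\nabla u,\eta\in L^2$. A *steady flow* is a time-independent weak solution in $X$. By elliptic regularity it is locally $H^2$ up to the boundary, and hence continuous.

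Spatial integrals extend over $\mathbb R^3$, and $\|\cdot\|_p$ is the $L^p$ norm. The symbol $\lesssim$ denotes an inequality up to an absolute constant.

### 2.1 Fluid equations and drag

Call a solution *regular* if it is continuous in time, both in $X$ and locally in $H^2$ up to the boundary. Set $\mathbf J={\rm Im}(\psi^*\nabla\psi)$ and $D=\partial_t-v\partial_x$. For regular solutions the mass and momentum equations [2] hold as distributions on all of space:
$$
D\eta+\nabla\cdot\mathbf J=0,\qquad DJ_k+\partial_jN_{jk}+\partial_k(\eta-\tfrac14\nabla^2\eta)=f_k . \tag{2}
$$
Here
$$
N_{jk}={\rm Re}(\partial_j\psi^*\partial_k\psi)+\tfrac12\delta_{jk}\eta^2,\qquad
\mathbf f=-|\psi|^2\nabla V+\tfrac12|\partial_n\psi|^2\,\mathbf n\,\delta_{\partial K}. \tag{3}
$$
The normal $\mathbf n$ points into the fluid, and the surface term is the jump in normal stress. The matrix $N$ is positive semidefinite. The drag is $\int f_x$.

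For a steady flow, multiplying (1) by $\psi^*$ and taking the real part gives a Bernoulli equation,
$$
\eta-\tfrac14\nabla^2\eta-vJ_x=-S,\qquad S=\tfrac12|\nabla\psi|^2+V|\psi|^2+\eta^2 . \tag{4}
$$
This also holds on all of space, since $\psi^*$ times a test function vanishes on $K$. Equations (2) and (4) give $f_x=\partial_jN_{jx}-\partial_xS$. Both $N$ and $S$ are integrable, so a steady flow exerts no drag.

### 2.2 Energy and momentum

The energy and momentum are
$$
E=\int\left(\tfrac12|\nabla\psi|^2+\tfrac12\eta^2+V|\psi|^2\right),\qquad
P=\int h\,\partial_xu_2,\qquad h=2u_1+u_2^2=\eta-u_1^2 .
$$
The identity
$$
\mathbf J=h\nabla u_2+\nabla\left(u_2-u_1u_2-\tfrac13u_2^3\right) \tag{5}
$$
shows that $P$ is the usual renormalised momentum, in which a total derivative is dropped from $\int J_x$. Steady flows are the critical points of $E-vP$ under compactly supported variations.

The sharp Sobolev inequality [14] gives
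$$
\|u\|_6^3\le\frac{4}{3\sqrt3\,\pi^2}\|\nabla u\|_2^3\le0.08\,\|\nabla u\|_2^3 . \tag{6}
$$
We also have $u_1^2\le\frac14|\eta|+2|u|^3$. For $|u_1|\le\frac12$ this follows from $u_1^2=\frac12u_1(\eta-|u|^2)$, and otherwise it is immediate. Hence
$$
\|h\|_2\le\tfrac54\|\eta\|_2+0.16\,\|\nabla\psi\|_2^3 . \tag{7}
$$

For any decomposition $g=A+B$,
$$
\|g\|_3\lesssim\|A\|_2+\|B\|_3+\|g\|_6 . \tag{8}
$$
Indeed, where $|g|>2|B|$ we have $|g|\le2|A|$ and can interpolate between $L^2$ and $L^6$. In particular $u_1=\frac12(h-u_2^2)\in L^3$.

We measure distance in $X$ by
$$
d(\psi,\psi')^2=\tfrac12\|\nabla\psi-\nabla\psi'\|_2^2+\tfrac12\|\eta-\eta'\|_2^2 .
$$
The energy is continuous for $d$. So is the momentum, because
$$
\|h-h'\|_2\le\|\eta-\eta'\|_2+\|u_1+u_1'\|_3\|u_1-u_1'\|_6 . \tag{9}
$$

### 2.3 Scattering length

Let $1-\gamma$ be the solution of $(-\frac12\nabla^2+V)(1-\gamma)=0$ outside $K$ that vanishes on $K$ and tends to 1 at infinity. The scattering length $a>0$ of the object is defined by $\gamma\sim a/|\mathbf r|$. We use the standard facts that $0\le\gamma\le1$, that $-\nabla^2\gamma$ is a positive measure of mass $4\pi a$, and that
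$$
\int\left[\tfrac12|\nabla\gamma|^2+V(1-\gamma)^2\right]=2\pi a .
$$
A hard sphere of radius $R$ has $a=R$. Without a hard core, $2\pi a\le\int V$.

Integrating $\min(\gamma,s)$ against $-\nabla^2\gamma$ gives $\|\nabla\min(\gamma,s)\|_2^2\le4\pi as$. By (6), the set $\{\gamma>s\}$ has volume at most $13(a/s)^3$. Therefore $\int(\gamma-a)_+^2\le13a^2$.

Consider the real trial state $\psi_{\rm t}=1-(\gamma-a)_+/(1-a)$. It satisfies $0\le\psi_{\rm t}\le(1-\gamma)/(1-a)$ and $|\eta|\le2(1-\psi_{\rm t})$. For $a\le0.003$ it follows that
$$
P(\psi_{\rm t})=0,\qquad E(\psi_{\rm t})\le\frac{2\pi a+26a^2}{(1-a)^2}\le6.5\,a . \tag{10}
$$

## 3. The critical velocity

Let $M_v$ be the set of minimisers of $E-vP$ on $\mathcal B=\{\psi\in X:E\le1/16\}$.

**Theorem 1.** *Suppose that $a\le0.003$.*

*(a) For every $0\le v\le1$, the set $M_v$ is non-empty and consists of steady flows with $E\le20a$.*

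*(b) For $v<1$, the set $M_v$ is stable. Given $\epsilon>0$, any solution of (1) that is continuous in $X$, conserves $E-vP$ and starts sufficiently close to $M_v$ stays within distance $\epsilon$ of it.*

*(c) If the object lies in $|\mathbf r|\le\frac12$, the flows in (a) have no zeros outside $K$ and have a single-valued phase.*

*(d) There are absolute constants $a_1,e_1>0$ such that, for $a\le a_1$ and $0\le v\le1$, the set $M_v$ has one element. It is the only steady flow with $E\le e_1$, and it depends continuously on $v\in[0,1)$.*

*(e) For $1<v\le\frac54$, there is no steady flow in $\mathcal B$.*

The bound on $a$ does not depend on the speed. This uniformity comes from the following estimate.

### 3.1 Density response

Take any steady flow. Its current belongs to $L^2+L^{3/2}$, so its Fourier transform is a function. Let $\vartheta$ be the angle between $\mathbf k$ and the $x$-axis. The continuity equation fixes the longitudinal current through $\mathbf k\cdot\hat{\mathbf J}=vk_x\hat\eta$. Equation (4) becomes
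$$
\left(1-v^2\cos^2\vartheta+\tfrac14k^2\right)\hat\eta=-\hat S+v\hat J^{\rm T}_x , \tag{11}
$$
where $\hat{\mathbf J}^{\rm T}$ is the part of $\hat{\mathbf J}$ perpendicular to $\mathbf k$.

The transverse current is determined by $\boldsymbol\Omega=\nabla\times\mathbf J=2\nabla u_1\times\nabla u_2$, through $\hat{\mathbf J}^{\rm T}=i\mathbf k\times\hat{\boldsymbol\Omega}/k^2$. Thus
$$
|\hat J_x^{\rm T}|\le\frac{\sin\vartheta}{k}\|\boldsymbol\Omega\|_1,\qquad\|\boldsymbol\Omega\|_1\le\|\nabla\psi\|_2^2 .
$$
No phase has been introduced, so the bound allows for vortices and hard cores.

For $v\le1$, the bracket in (11) is at least $\sin^2\vartheta+k^2/4$. Integrating first over $k$, we find
$$
\int\frac{d^3k}{(2\pi)^3}\frac1{(\sin^2\vartheta+k^2/4)^2}
=\frac1{4\pi^2}\int_0^\pi\frac{2\pi}{\sin\vartheta}\sin\vartheta\,d\vartheta=\frac12,
$$
$$
\int\frac{d^3k}{(2\pi)^3}\frac{\sin^2\vartheta}{k^2(\sin^2\vartheta+k^2/4)^2}
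=\frac1{4\pi^2}\int_0^\pi\frac{\pi}{2\sin\vartheta}\sin\vartheta\,d\vartheta=\frac18 .
$$
Both integrals are finite at the speed of sound. The two-dimensional analogue of the first one diverges. Plancherel's theorem now gives, for all $0\le v\le1$,
$$
\|\eta\|_2\le\frac{\|S\|_1+\frac12\|\boldsymbol\Omega\|_1}{\sqrt2}\le\sqrt2\,E . \tag{12}
$$
For a general state $\|\eta\|_2$ can be of order $\sqrt E$, so (12) is a strong restriction at low energy.

If also $E\le1/15$, equations (7) and (12) give
$$
\|h\|_2\le\sqrt2\,E\left(\tfrac54+0.32\sqrt E\right)\le\tfrac{4\sqrt2}3E,\qquad
|P|\le\|h\|_2\sqrt{2E}\le\tfrac83E^{3/2}. \tag{13}
$$

### 3.2 Excitations of the free fluid

We next show that every state of the free fluid satisfies
$$
|P|\le E\quad\text{whenever}\quad E\le1/15 . \tag{14}
$$
We use two published results, stated in our units.

1. Let $E_{\min}(p)$ be the infimum of the free-fluid energy at momentum $p\geq0$. It is concave and increasing, with $E_{\min}(p)\le p$. Whenever $E_{\min}(p)<p$, it is attained by a travelling wave with speed in $[0,1]$ (Chiron and Mariş [15, Theorem 1.1]).
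2. A finite-energy travelling wave obeys the Pohozaev identities $E=\|\partial_x\psi\|_2^2$ and $vP=\frac12\|\partial_x\psi\|_2^2+\frac12\|\eta\|_2^2$ [13, 16].

Reflection in $x$ changes the sign of $P$. So if (14) failed, the first result would supply a travelling wave with $0<E\le1/15$ and $0\le v\le1$. By the second result and (13),
$$
\tfrac12E\le|P|\le\|h\|_2\|\partial_x\psi\|_2\le\tfrac{4\sqrt2}3E^{3/2}.
$$
This requires $E\ge9/128>1/15$, a contradiction.

Inequality (14) controls the momentum that can be lost in a weak limit. Restore the object and take a sequence $\psi^{(j)}$ in $\mathcal B$. Along a subsequence it converges to some $\psi\in X$, locally in $L^p$ for $p<6$. The fields $\nabla\psi^{(j)}$, $\eta^{(j)}$ and $h^{(j)}$ converge weakly in $L^2$. With $d_j=d(\psi^{(j)},\psi)$, we claim that
$$
E(\psi^{(j)})=E(\psi)+d_j^2+o(1),\qquad|P(\psi^{(j)})-P(\psi)|\le d_j^2+o(1). \tag{15}
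$$
The first relation follows from weak convergence and the compact support of $V$. It implies that $\psi\in\mathcal B$ and $\limsup d_j^2\le1/16$.

For the second, write $w=w_1+iw_2=\psi^{(j)}-\psi$. This is bounded in $L^6$ and tends to zero locally in $L^4$. Approximating a fixed function $g$ by continuous functions of compact support shows that
$$
\|gw\|_2\to0\quad(g\in L^3),\qquad\|g|w|^2\|_2\to0\quad(g\in L^6). \tag{16}
$$

Fix $\epsilon>0$. Let $b$ be a mollification of $u_2$ on a scale so large that $\|b\|_\infty\le\epsilon$. Then $b,b^2\in L^6$, $\nabla b\in L^3$ and $u_2-b\in L^2\cap L^6$. Define the free-fluid state $\tilde\psi=1+w+bw_2$. Direct expansion gives
$$
\begin{aligned}
\nabla\tilde\psi&=\nabla w+b\nabla w_2+w_2\nabla b,\\
h^{(j)}-h-\tilde h&=2(u_2-b)w_2,\\
\eta^{(j)}-\eta-\tilde\eta&=2(u_2-b)w_2+2u_1w_1-2bw_1w_2-b^2w_2^2 .
\end{aligned}
$$
By (16), $w_2\nabla b$ and the last two right-hand sides tend to zero in $L^2$. The free-fluid energy of $\tilde\psi$ is therefore at most $(1+\epsilon)^2d_j^2+o(1)$. For small $\epsilon$ this is eventually below $1/15$.

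Weak convergence also gives
$$
P(\psi^{(j)})-P(\psi)=\int(h^{(j)}-h)\,\partial_xw_2+o(1)=P(\tilde\psi)+o(1).
$$
Applying (14) and letting $\epsilon\to0$ proves (15).

### 3.3 Steady flow and stability

By (7), $P$ is bounded on $\mathcal B$. For a minimising sequence, (15) gives
$$
(E-vP)(\psi^{(j)})\ge(E-vP)(\psi)+(1-v)d_j^2+o(1). \tag{17}
$$
The limit $\psi$ is thus a minimiser for every $v\le1$.

The constraint $E\le1/16$ might be active. However, either $E'(\psi)=0$, or the multiplier rule gives $(1+\Lambda)E'(\psi)=vP'(\psi)$ with $\Lambda\ge0$. In both cases $\psi$ is a steady flow at some speed in $[0,v]$. Estimate (13) then applies and gives $|P|\le\frac23E$. Comparison with (10) yields
$$
\tfrac13E\le E-vP\le6.5\,a,\qquad\text{so}\qquad E\le20a\le0.06<\tfrac1{16}.
$$
The constraint is therefore inactive, and $\psi$ is a steady flow at speed $v$ itself. This proves (a).

For $v<1$, (17) forces $d_j\to0$. Every minimising sequence thus has a subsequence converging to a point of $M_v$. In particular $M_v$ is compact, and a small neighbourhood of it lies in $\mathcal B$.

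Stability follows by the argument of Cazenave and Lions [17]. Suppose that solutions starting ever closer to $M_v$ reached a fixed small distance $\epsilon$ from it. By conservation of $E-vP$, their states at those times would form a minimising sequence that stays away from $M_v$. This is impossible, which proves (b).

### 3.4 Absence of vortices

Outside $K$, the field $\Psi=e^{-ivx}\psi$ satisfies an equation with real coefficients,
$$
-\tfrac12\nabla^2\Psi+(V+\eta-\tfrac12v^2)\Psi=0 . \tag{18}
$$
Hence $|\psi|$ is subharmonic where $|\psi|^2>3/2$. The function $(|\psi|-\sqrt{3/2})_+$ is then subharmonic and in $L^6$, so it vanishes.

Let $|\mathbf r_0|\ge1$. The open ball of radius $\frac12$ about $\mathbf r_0$ misses the object. There $U=e^{-ivx}u$ obeys $(\nabla^2+v^2)U=2\eta\Psi$. With $\rho=|\mathbf r-\mathbf r_0|$ and $0<s<\frac12$, Green's formula gives
$$
\frac{\sin vs}{vs}\,U(\mathbf r_0)=\langle U\rangle_{\rho=s}-2\int_{\rho<s}\frac{\sin v(s-\rho)}{4\pi\rho\,vs}\,\eta\Psi ,
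$$
where $\langle\cdot\rangle$ is the spherical mean and $v=0$ is understood as a limit.

The kernel has $L^2$ norm at most $(s/12\pi)^{1/2}$. By (12), the last term is at most
$$
2\sqrt{3/2}\;\frac{\sqrt2}{16}\,(24\pi)^{-1/2}<0.025 .
$$
Choose $s$ so that the spherical mean of $|u|$ does not exceed its mean over the ball of radius $\frac12$. By (6), that mean is at most $(\pi/6)^{-1/6}\|u\|_6<0.17$. Since $\sin vs/vs>0.95$, we obtain $|u|<\frac14$ for $|\mathbf r|\ge1$.

On the unit sphere we now have ${\rm Re}\,\Psi\ge\cos1-\frac14>0$. The potential in (18) is at least $-3/2$, whereas the lowest Dirichlet eigenvalue of $-\frac12\nabla^2$ in the unit ball is $\pi^2/2$. The maximum principle therefore applies, and ${\rm Re}\,\Psi>0$ in the fluid inside the ball.

The phases $vx+{\rm Arg}\,\Psi$ inside and ${\rm Arg}\,\psi$ outside agree on the unit sphere, because $1+\arcsin\frac14<\pi/2$. This proves (c).

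### 3.5 Uniqueness

Let $\psi$ and $\psi'$ be steady flows at the same speed $v\le1$, with energies at most $e\le1/16$. Denote differences by $\delta$, and set
$$
w=\psi-\psi',\qquad\sigma^2=\|\nabla w\|_2^2+\|\delta\eta\|_2^2+\int V|w|^2 .
$$
The Cauchy-Schwarz inequality gives $\|\delta S\|_1+\|\delta\boldsymbol\Omega\|_1\lesssim\sqrt e\,\sigma$. Equation (11) is linear in $\eta$, $S$ and $\boldsymbol\Omega$, so the first bound in (12) applies to differences. Using also (8), (9) and $2w_1=\delta h-(u_2+u_2')w_2$, we find
$$
\|\delta\eta\|_2+\|\delta h\|_2\lesssim\sqrt e\,\sigma,\qquad\|u_1\|_3\lesssim\sqrt e,\qquad\|w_1\|_3\lesssim\sigma . \tag{19}
$$

With $Y=\eta-v\partial_xu_2$, the real and imaginary parts of the steady equation are
$$
\begin{aligned}
-\tfrac12\nabla^2u_1+V(1+u_1)+Y+\eta u_1&=0,\\
-\tfrac12\nabla^2u_2+Vu_2+\tfrac12v\,\partial_xh+Yu_2&=0 .
\end{aligned} \tag{20}
$$
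Clearly $\|Y\|_2\lesssim\sqrt e$. At long wavelengths we use instead the form supplied by (4),
$$
Y=\tfrac14\nabla^2\eta-S+v\,{\rm Im}(u^*\partial_xu). \tag{21}
$$

Let a bar denote convolution with a fixed even mollifier. Take $g=g_1g_2$ with $g_1,g_2$ compactly supported in $H^1$. Then
$$
\|g\|_3+\|\nabla g\|_{3/2}+\|g-\bar g\|_2\lesssim\|\nabla g_1\|_2\|\nabla g_2\|_2 ,
$$
where the third term is bounded by interpolation between $L^{3/2}$ and $L^3$.

Write $\int Yg=\int Y(g-\bar g)+\int\bar Yg$ and insert (21) in the last integral. For the Laplacian term, integrate by parts and use $\|\nabla\bar\eta\|_3\lesssim\|\eta\|_2$. The other two terms, once mollified, have $L^{3/2}$ norm $\lesssim e$. The same steps apply to differences, so
$$
\Big|\int Yg_1g_2\Big|\lesssim\sqrt e\,\|\nabla g_1\|_2\|\nabla g_2\|_2,\qquad
\Big|\int\delta Y\,g_1g_2\Big|\lesssim\sigma\|\nabla g_1\|_2\|\nabla g_2\|_2 . \tag{22}
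$$

Subtract the equations (20) for the two flows and test them with $\zeta^2w_1$ and $\zeta^2w_2$ respectively. Here $\zeta$ is a smooth cutoff whose radius tends to infinity. Since $\|\nabla\zeta\|_3$ is independent of the radius, $\|\nabla(\zeta g)\|_2\lesssim\|\nabla g\|_2$ for $g\in L^6$. The Laplacian and potential terms tend to $\frac12\|\nabla w\|_2^2+\int V|w|^2$. The remaining terms are
$$
\tfrac12\int\zeta^2\delta Y\left[\delta h-(u_2+u_2')w_2\right],\qquad\int\zeta^2(u_1\delta\eta+\eta'w_1)w_1,
$$
$$
-\tfrac v2\int\delta h\,\partial_x(\zeta^2w_2),\qquad\int\zeta^2(Yw_2+u_2'\delta Y)w_2 .
$$
Each is $\lesssim\sqrt e\,\sigma^2$ in magnitude, by (19), (22) and Hölder's inequality.

Together with (19), this gives $\sigma^2\lesssim\sqrt e\,\sigma^2$. Hence $\sigma=0$ if $e$ is at most a suitable absolute constant $e_1$. We take $a_1=\min(0.003,e_1/20)$.

If $v_j\to v<1$, the flows at speeds $v_j$ form a minimising sequence for speed $v$. Continuity then follows from (17). This proves (d).

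### 3.6 The end of the branch

Now let $v>1$. By (5), $\mathbf J$ has the same transverse part as the integrable field $\mathbf q=h\nabla u_2$. The right-hand side of (11) is therefore continuous for $\mathbf k\ne0$, and $|\hat J_x^{\rm T}|\le\|\mathbf q\|_1\sin\vartheta$.

The bracket in (11) has a simple zero on the surface $v^2\cos^2\vartheta=1+k^2/4$, $k>0$. Since $\hat\eta\in L^2$, the right-hand side must vanish there. Letting $k\to0$ along this surface gives
$$
E\le\int S\le\sqrt{v^2-1}\,\|\mathbf q\|_1 .
$$
On $\mathcal B$, (7) gives $\|\mathbf q\|_1\le\frac54E+0.64E^2\le1.29E$. For $v\le\frac54$ the square root is at most $\frac34$, so $E\le0.97E$. Thus $E=0$, which is impossible with an object present. This proves (e).

## 4. Sound and dissipation at supersonic speed

The work done against the drag appears as an increase of $E$ [2]. We now bound the energy from below, with no restriction on the size of the object or on the initial energy. Call the object *spherical* if $K$ is empty or a ball about the origin, and $V$ is radial and non-increasing.

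**Theorem 2.** *For every spherical object and every $v>1$, there are constants $\kappa,T_0>0$ such that each regular solution on $[0,T]$ with $T\ge T_0$ satisfies*
$$
\bar E:=\frac1T\int_0^TE\,dt\ge\kappa\,T^{1/7}.
$$
*In particular, there is no supersonic steady flow.*

In this section the positive constants $C$ and $\kappa$ depend only on $v$ and the object, and may change from line to line.

Eliminating $\mathbf J$ from (2) gives, for any smooth $\varphi$ with compact support in $\mathbb R^3\times(0,T)$,
$$
\iint\eta\,L\varphi=\iint\left(N_{jk}\partial_j\partial_k\varphi+\mathbf f\cdot\nabla\varphi\right),\qquad L=D^2-\nabla^2+\tfrac14\nabla^4 . \tag{23}
$$
We shall build $\varphi$ from sound waves that are stationary in the frame of the object, so that the left side is small. We shall also make $\varphi$ almost convex, so that the right side is positive.

### 4.1 An almost convex sound wave

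Set $\lambda=T^{1/7}$, taken large. For $0\le k\le1/\lambda$, define
$$
\cos\vartheta_k=\frac{\sqrt{1+k^2/4}}{v},\qquad
\boldsymbol\omega=(\cos\vartheta_k,\ \sin\vartheta_k\cos\alpha,\ \sin\vartheta_k\sin\alpha).
$$
Then $L\cos(k\boldsymbol\omega\cdot\mathbf r)=0$. Also $\vartheta_k=\vartheta_0+O(k^2)$, with $0<\vartheta_0<\pi/2$. Let $m(k)=\lambda(1-\lambda k)$, let $\langle\cdot\rangle$ denote the average over $\alpha$, and put
$$
H(\mathbf r)=\int_0^{1/\lambda}m(k)\left\langle\boldsymbol\omega\otimes\boldsymbol\omega\,\cos(k\boldsymbol\omega\cdot\mathbf r)\right\rangle dk .
$$
We claim that $H\ge-C/\lambda$ everywhere, as a symmetric matrix.

Let $H_0$ be the same integral with $\vartheta_k$ replaced by $\vartheta_0$. It is positive semidefinite, because
$$
\int_0^{1/\lambda}m(k)\cos ks\,dk=\frac{1-\cos(s/\lambda)}{(s/\lambda)^2}\ge0 .
$$
Let $r=|\mathbf r|$ and let $r_\perp$ be the distance from the $x$-axis. Fix a small $\epsilon>0$ depending only on $v$. There are three regions.

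*Region $r\le\lambda^2$.* Direct comparison gives $|H-H_0|\le C(\lambda^{-2}+r\lambda^{-3})\le C/\lambda$.

*Region $r>\lambda^2$, $r_\perp\le\epsilon r$.* The first $k$-derivative of the phase $k\boldsymbol\omega\cdot\mathbf r$ has magnitude at least $r/C$, and the second at most $Cr$. One integration by parts gives $|H|\le C\lambda/r\le C/\lambda$.

*Region $r>\lambda^2$, $r_\perp>\epsilon r$.* At polar angle $\vartheta$, the average over $\alpha$ has the form
$$
{\rm Re}\left[e^{ikx\cos\vartheta}A(\vartheta,kr_\perp\sin\vartheta)\right].
$$
The entries of $A(\vartheta,z)$ are combinations of the Bessel functions $J_0(z)$, $J_1(z)$ and $J_2(z)$ with bounded smooth coefficients. Thus $|A|+|\partial_zA|\le Cz^{-1/2}$ and $|\partial_\vartheta A|\le C$. Replacing $\vartheta_k$ by $\vartheta_0$ changes the average by at most
$$
Ck^2+C(kr)^{-1/2}\min(1,k^3r)\le Ck .
$$
Again $|H-H_0|\le C/\lambda$, which proves the claim.

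Now remove the longest waves and define
$$
\varphi_0(\mathbf r)=-\int_{\lambda^{-2}}^{\lambda^{-1}}\frac{m(k)}{k^2}\left\langle\cos(k\boldsymbol\omega\cdot\mathbf r)\right\rangle dk .
$$
This function is even and satisfies $L\varphi_0=0$ and $|\varphi_0|+|\nabla\varphi_0|\le C\lambda^3$. Its Hessian is $H+O(1/\lambda)$.

Let $B$ be a fixed ball about the origin containing the object. As $\lambda\to\infty$, the Hessian converges uniformly on $B$ to the positive definite matrix
$$
\tfrac14\,{\rm diag}(2\cos^2\vartheta_0,\ \sin^2\vartheta_0,\ \sin^2\vartheta_0).
$$
Since $\nabla\varphi_0(0)=0$, for large $\lambda$ we have
$$
(\partial_j\partial_k\varphi_0)\ge\kappa,\qquad\mathbf r\cdot\nabla\varphi_0\ge\kappa r^2\qquad\text{on }B. \tag{24}
$$

On each plane of constant $x$, $\varphi_0$ is the real part of a two-dimensional Fourier integral. The area element is comparable to $k\,dk\,d\alpha$, so the amplitude is at most $C\lambda k^{-3}$. By Plancherel's theorem, the squared norm on this plane of any derivative of order $l$ is at most
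$$
C\lambda^2\int_{\lambda^{-2}}^{\lambda^{-1}}k^{2l-5}\,dk\le
\begin{cases}C\lambda^{10},&l=0,\\ C\lambda^6,&l=1,2,3.\end{cases} \tag{25}
$$

### 4.2 Energy transfer

Take $\varphi=\chi(t/T)\,\zeta(\mathbf r/T)\,\varphi_0(\mathbf r)$. The cutoffs are smooth, non-negative and compactly supported. We choose $\chi\not\equiv0$ supported in $(0,1)$, and $\zeta=1$ on the unit ball.

Every term of $L\varphi$ has at least one derivative on a cutoff. If $\varphi_0$ is undifferentiated, it has at least two. By (25),
$$
\|L\varphi\|_2\le CT^{1/2}\left(\lambda^3T^{-1}+\lambda^5T^{-2}\right)\le C\lambda^{-1/2}.
$$
The left side of (23) is therefore at most $CT(\bar E/\lambda)^{1/2}$.

Derivatives of $\zeta$ contribute $O(\lambda^3/T)$ to the Hessian of $\varphi$, which thus remains above $-C/\lambda$. Since $N\ge0$ and $\int{\rm tr}\,N\le3E$, the exterior of $B$ contributes at least $-CT\bar E/\lambda$ to the right side.

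The force (3) is supported in $B$ and points radially outwards. By (24), $B$ contributes at least
$$
\kappa\int_0^T\chi(t/T)\int_B\left(\eta^2+|\psi|^2\,r|\nabla V|\right)d^3r\,dt .
$$
The spatial integrand equals 1 on $K$. Elsewhere it is at least $\min_{n\ge0}[(n-1)^2+nr|\nabla V|]$, which is positive wherever $r\nabla V\ne0$. The spatial integral thus has a positive lower bound independent of the solution.

Dividing (23) by $T$, we obtain
$$
\kappa\le C\left[\bar E/\lambda+(\bar E/\lambda)^{1/2}\right].
$$
Hence $\bar E/\lambda$ is bounded below by a positive constant. A steady flow has constant energy and cannot satisfy this for all $T$. This proves Theorem 2.

## 5. Summary

For a spherical object with $a\le0.003\,\xi$, Theorems 1 and 2 show that a finite-energy steady flow exists **if and only if $v\le c$**. In particular, a hard sphere has
$$
v_{\rm c}=c\qquad\text{for all}\qquad0<R\le0.003\,\xi .
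$$
Below $c$, such a sphere supports stable, vortex-free flow with no drag. Above $c$, the energy of every global regular solution is unbounded. For an object of arbitrary shape with the same bound on $a$, the low-energy flows also end exactly at $c$. The reduction of $v_{\rm c}$ found for a large sphere in [2] therefore requires a non-zero threshold radius, whereas in one dimension any repulsive impurity causes a reduction.

We have not optimised the constant 0.003, so it is only a lower bound on that threshold. We do not expect the exponent $1/7$ to be sharp, since a constant mean drag would give linear growth. We have not proved dynamical stability at $v=c$ itself. For non-spherical objects, we have excluded supersonic steady flow only in the range of Theorem 1(e).
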